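\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{On the global regularity of planar flows with a-priori bounded shear rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an incompressible fluid whose symmetric velocity gradient and deviatoric stress are related by $Dv=S/(1+|S|^a)^{1/a}$. Its viscosity blows up at a finite shear rate, and the energy controls the stress only in $L^1$. For spatially periodic planar flows and $0<a\le 2$, we prove that every admissible initial velocity generates a unique global solution and that this solution is regular. At positive times the stress and the pressure are bounded independently of the initial velocity, the shear rate stays away from its limit, and the velocity gradient is H\"older continuous. For $a=2$ the solution is smooth. The proof is based on an identity along the level curves of the principal stresses, which replaces the missing maximum principle. We also show that for $a>2$ there are local flows with unbounded stress.
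\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting and main result}
This paper deals with unsteady flows of fluids that cannot be sheared faster than a given rate. Let $\Omega:=\R^2/\mathbb Z^2$. Let $\M$ be the space of symmetric traceless $2\times2$ matrices with the scalar product $\langle X,Y\rangle:=\frac12\operatorname{tr}(XY)$, so that $X\in\M$ has the eigenvalues $\pm|X|$. Given $a>0$, a force $h$ and an initial velocity $v_0$, we look for a velocity $v$, a pressure $p$ and an $\M$-valued stress $S$ such that
\begin{subequations}\label{P}
\begin{align}
\di v=0,\qquad \partial_tv+v\cdot\nabla v-\di S+\nabla p&=h&&\text{in }(0,\infty)\times\Omega,\label{mom}\\
Dv&=\frac{S}{(1+|S|^a)^{1/a}}&&\text{in }(0,\infty)\times\Omega,\label{model}\\
v(0,\cdot)&=v_0&&\text{in }\Omega,
\end{align}
\end{subequations}
where $Dv:=\frac12(\nabla v+\nabla v^{T})$. Bul\'\i\v cek, Hru\v ska and M\'alek \cite[Section 1.3]{BHM} set the analysis of this system, written there in three dimensions, as a general goal, and they solved a scalar model derived from its simple shear flows. Our result for the full planar system is the following: \emph{if $0<a\le2$, then for data of any size there is a unique global solution, and its stress is bounded at all positive times.}

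The proof applies to every relation
\begin{equation}\label{law}
Dv=\bff(S):=f(|S|)\frac{S}{|S|},
\end{equation}
where $f\in C^1(\R)$ is odd, $f(s)\to1$ as $s\to\infty$, and for some $c_0\ge1$, $b\in(0,1]$ and all $r,s\ge0$,
\begin{equation}\label{H}
c_0^{-1}\le(1+s)^{1+a}f'(s)\le c_0,\qquad
\Big|\log\frac{f'(s)}{f'(r)}\Big|\le c_0(\rho+\rho^b),\quad\text{where }\rho:=\Big|\log\frac{1+s}{1+r}\Big|.
\end{equation}
For \eqref{model} we have $f'(s)=(1+s^a)^{-1-1/a}$ and $b=\min\{a,1\}$. From now on \eqref{model} is replaced by \eqref{law}. Other periods and other limiting shear rates reduce to this setting by scaling.

We assume that $h$ is smooth and bounded on $[0,\infty)\times\Omega$ together with each of its derivatives. The functions $h$, $v_0$ and $p$ have zero mean over $\Omega$. The norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$ are denoted by $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$.

\begin{df}\label{def}
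A couple $(v,S)$ is a weak solution to \eqref{P} if
\[
v\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);W^{1,2})\cap W^{1,2}_{loc}((0,\infty);L^2),\qquad S\in L^1_{loc}([0,\infty);L^1),
\]
$\di v=0$, $v(0)=v_0$, \eqref{law} holds almost everywhere, and for almost all $t>0$
\begin{equation}\label{weak}
\int_\Omega(\partial_tv+v\cdot\nabla v-h)\cdot\varphi+2\langle S,D\varphi\rangle\dd x=0\qquad\text{for all smooth $\varphi$ with $\di\varphi=0$.}
\end{equation}
\end{df}

\begin{thm}\label{main}
Let $f$ satisfy \eqref{H} with $0<a\le2$. Let $v_0\in W^{1,2}(\Omega;\R^2)$ satisfy $\di v_0=0$ and $|Dv_0|\le1$ almost everywhere.

{\bf(i)} There is a unique weak solution to \eqref{P}, and \eqref{mom} holds almost everywhere with a pressure $p$. For every $\tau>0$ there are $q>2$ and $C$, depending only on $\tau,a,b,c_0$ and $h$, such that
\begin{equation}\label{est}
\|\partial_tv(t)\|_q+\|v(t)\|_{2,q}+\|S(t)\|_{1,q}+\|p(t)\|_{1,q}\le C\qquad\text{for almost all }t\ge\tau.
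\end{equation}
In particular, on $[\tau,\infty)\times\Omega$ the functions $S$ and $p$ are bounded, $\sup|Dv|<1$, and $\nabla v$ and $S$ are H\"older continuous.

{\bf(ii)} If $f\in C^\infty(\R)$, as is the case for \eqref{model} with $a=2$, then $v$, $S$ and $p$ are smooth in $(0,\infty)\times\Omega$.

{\bf(iii)} If $v_0$ is smooth and $\max|Dv_0|<1$, then {\rm(i)} and {\rm(ii)} hold up to $t=0$, with $q$ and $C$ depending also on $v_0$.
\end{thm}

The condition $|Dv_0|\le1$ is necessary for the existence of a weak solution, so the theorem covers all possible initial velocities of zero mean.

Section~\ref{s:prel} collects auxiliary facts, and Section~\ref{s:uniq} proves uniqueness. In Section~\ref{s:app} we construct smooth approximate solutions. Section~\ref{s:stress}, the core of the paper, estimates the stress at a fixed time. In Section~\ref{s:time} we combine this with a fractional estimate of $\partial_tv$ and obtain \eqref{est}. We pass to the limit in Section~\ref{s:lim} and discuss $a>2$ in Section~\ref{s:ex}.

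\subsection{State of the art and main novelties}
Fluids with a limiting shear rate appear in the classification of Blechta, M\'alek and Rajagopal \cite{BMR}. They lie outside the existence theory for implicitly constituted fluids \cite{BGMS}, which needs superlinear coercivity in the stress.

Related problems without pressure are better understood. For $\partial_tu-\di\boldsymbol q=g$, $\nabla u=\boldsymbol q/(1+|\boldsymbol q|^a)^{1/a}$ on the $d$-dimensional torus, \cite{BHM} gives a unique weak solution with $\boldsymbol q\in L^1$ for all $a>0$, and higher integrability of $\boldsymbol q$ for $a<2/(d+1)$. Integrable stresses have also been obtained for strain-limiting elastic \cite{BBMS} and viscoelastic \cite{BPSS} solids. For incompressible ``thick'' fluids, in which a bound on $|Dv|$ is imposed as a constraint, Rodrigues \cite{R} and Rodrigues and Santos \cite{RS} construct solutions of a variational inequality. The stress is then described by a generalized Lagrange multiplier.

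H\"older continuity of $\nabla v$ for unsteady planar flows is known under polynomial growth conditions; see Kaplick\'y, M\'alek and Star\'a \cite{KMS} and Kaplick\'y \cite{K}. These works follow Ne\v cas and \v Sver\'ak \cite{NS}: one bounds $\partial_tv$ in $L^q$ with $q>2$ and then treats each time level as an elliptic problem. The gain $q-2$ deteriorates with the ellipticity ratio, which restricts the admissible growth.

We keep this outline, but our viscosity becomes infinite at a finite shear rate. To our knowledge, Theorem~\ref{main} is the first large-data regularity result for an incompressible fluid of this kind. Its main new ingredient is Proposition~\ref{key}, which controls the stress in spite of the pressure. The argument is planar and uses periodicity. We make no claim about three-dimensional flows or no-slip boundaries.

\subsection{Difficulties and main idea}
For a scalar equation one can multiply the usual test functions by functions of the flux. Here this destroys the constraint $\di\varphi=0$ and brings in the pressure, which is a singular integral of the $L^1$ function $S$. We therefore work with the eigenvalues
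\[
\sigma_1=|S|-p,\qquad\sigma_2=-|S|-p
\]
of the full Cauchy stress $S-pI$. Let $\theta$ be the angle of the first principal direction and let $\omega$ be half the vorticity. The Jacobian of $(\sigma_1,\omega-2\theta)$ turns out to be nonnegative up to errors of lower order. Its integral along a closed level curve of $\sigma_1$ is a winding number, which vanishes for most curves. This yields a separate energy estimate on each such curve. We use it to show that $|S|$ is comparable to a constant on most level curves, and we deduce that $\log(1+|S|)$ differs from a $W^{1,2}$ function by a bounded amount.

Let $\Lambda:=\max(|p|+|S|)$. An anisotropic isoperimetric inequality then shows that the set where $|p|+|S|>\Lambda/2$ has area at most $C\exp(-c\Lambda^{\bar a})$. A commutator estimate for the linearized system shows that the same area is at least $\exp(-C\Lambda^\kappa\log\Lambda)$. Here
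\begin{equation}\label{exps}
\bar a:=\min\{a,1\},\qquad\kappa:=\max\{0,(a-1)/2\}.
\end{equation}
Since $\kappa<\bar a$, this bounds $\Lambda$.

Several classical ideas enter. Equations \eqref{LM} below are the Lam\'e--Maxwell equations, and $\omega\pm2\theta$ are analogues of Hencky's invariants in plane plasticity \cite{Hill}. We pass from isoperimetry to distribution functions as in Talenti \cite{Ta}. The final comparison is in the spirit of Brezis and Gallouet \cite{BG}.

\section{Preliminaries}\label{s:prel}

Until Section~\ref{s:ex} we assume $0<a\le2$. We write $s:=|S|$, $D:=\bff(S)$ and $\lambda:=s/f(s)$, so that $S=\lambda D$. The symbol $\simeq$ denotes two-sided bounds with positive constants. Integrating \eqref{H} gives
\begin{equation}\label{sizes}
\lambda\simeq1+s,\qquad1-f(s)\simeq\lambda^{-a},\qquad f'(s)\simeq\lambda^{-1-a}.
\end{equation}
The map $\bff$ is a monotone $C^1$ diffeomorphism of $\M$ onto its open unit disc. The operator $A=A(S):=(\nabla\bff(S))^{-1}$ on $\M$ is symmetric. It has the eigenvalue $1/f'(s)$ in the direction of $S$ and the eigenvalue $\lambda$ in the orthogonal direction. Hence
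\begin{equation}\label{A}
c\lambda\le A\le C\lambda^{1+a}.
\end{equation}

\begin{lemma}\label{l:K}
Let $S,\hat S\in\M$, mark quantities evaluated at $\hat S$ by a hat, and set $B:=A^{1/2}$, $\ell:=\log(1+s)$. Then, in the operator norm,
\[
K:=\|B\hat B^{-1}-I\|+\|\hat BB^{-1}-I\|\le Ce^{C|\ell-\hat\ell|}(\zeta+\zeta^b),\qquad\zeta:=|\ell-\hat\ell|+\lambda^{a/2}|D-\hat D|.
\]
\end{lemma}

\begin{proof}
Write $B=B_1P+B_2(I-P)$, where $B_1=f'(s)^{-1/2}$, $B_2=\lambda^{1/2}$ and $P$ is the orthogonal projection onto a line containing $S$. Then
\[
B-\hat B=(B_1-B_2)(P-\hat P)+(B_1-\hat B_1)\hat P+(B_2-\hat B_2)(I-\hat P),
\]
and therefore
\[
\|B\hat B^{-1}-I\|\le C\hat B_2^{-1}|B_1-B_2|\,\|P-\hat P\|+\max_i|B_i/\hat B_i-1|.
\]
Since $1/\lambda=\int_0^1f'(rs)\dd r$, the second condition in \eqref{H} holds for $\lambda$ as well as for $f'$. Thus $|B_i/\hat B_i-1|\le Ce^{C|\ell-\hat\ell|}|\ell-\hat\ell|^b$. As $B_1=B_2$ at $s=0$, we also get $|B_1-B_2|\le CB_2\lambda^{a/2}|D|^b$. Finally, $|D|\,\|P-\hat P\|\le C|D-\hat D|$. Hence $\lambda^{a/2}|D|^b\|P-\hat P\|$ is at most $C\zeta^b$ if $s\le1$ and at most $C\zeta$ if $s\ge1$. The second term of $K$ is treated by exchanging $S$ and $\hat S$.
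\end{proof}

We use two known inequalities. The first is a consequence of Trudinger's inequality \cite{Tr}:
\begin{equation}\label{Tru}
\int_Ve^{|\varphi|}\dd x\le C|V|\exp\big(C\|\nabla\varphi\|_{L^2(V)}^2\big).
\end{equation}
It holds with an absolute constant if $V\subset\R^2$ is bounded and open and $\varphi\in W^{1,2}_0(V)$, and also if $V$ is a disc and $\varphi\in W^{1,2}(V)$ has zero mean. The second is due to Serre \cite[Theorem 2.3]{Se}. If $G$ is a bounded, compactly supported field of symmetric positive semidefinite matrices on $\R^2$ and $\di G$ is a finite measure, then
\begin{equation}\label{Serre}
\int_{\R^2}\det G\dd x\le\frac1{4\pi}\big(|\di G|(\R^2)\big)^2.
\end{equation}

For $0<\alpha\le\frac14$ and periodic $\varphi,\psi$ we put $\delta_y\varphi:=\varphi(\cdot+y)-\varphi$ and
\[
(\varphi,\psi)_\alpha:=\int_\Omega\varphi\cdot\psi\dd x+\alpha\int_{|y|<1}\int_\Omega\frac{\delta_y\varphi\cdot\delta_y\psi}{|y|^{2+2\alpha}}\dd x\dd y,\qquad[\varphi]_\alpha^2:=(\varphi,\varphi)_\alpha,
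\]
using $\langle\cdot,\cdot\rangle$ for $\M$-valued functions. At a frequency $\xi\ne0$, the Fourier symbol of this form is comparable to
\[
1+\alpha\int_0^1\min\{1,|\xi|^2r^2\}\,r^{-1-2\alpha}\dd r\simeq|\xi|^{2\alpha},
\]
uniformly in $\alpha$. Interpolation between $L^2\subset L^2$ and $H^{1/2}\subset L^4$ thus gives, with $C$ independent of $\alpha$,
\begin{equation}\label{Sob}
\|\varphi\|_q\le C[\varphi]_\alpha,\qquad q:=\frac2{1-\alpha}.
\end{equation}

\section{Proof of uniqueness}\label{s:uniq}

Let $(v_1,S_1)$ and $(v_2,S_2)$ be weak solutions with the same data, and let $z:=v_1-v_2$. Since $|Dv_i|\le1$, Korn's inequality gives $v_i(t)\in W^{1,4}$. As $Dz$ is bounded, mollification and dominated convergence show that $z(t)$ is admissible in \eqref{weak}. By the monotonicity of $\bff$,
\[
\frac12\ddt\|z\|_2^2\le-\int_\Omega z\cdot(Dv_1)z\dd x\le\|z\|_2^2\qquad\text{for almost all }t>0.
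\]
Since $z(t)\to0$ in $L^2$ as $t\to0$, we get $z=0$. Then $S_1=S_2$, because $\bff$ is injective.

\section{$\varepsilon$-approximations and their properties}\label{s:app}

\subsection{Smooth solutions}
Let $\varepsilon\in(0,1)$. If $f$ is smooth, set $f_\varepsilon:=f$. Otherwise let $f_\varepsilon$ be the convolution of $f$ with an even mollifier supported in $(-\varepsilon,\varepsilon)$. For $|y|\le1$ and $s\ge0$ we have $\frac12(1+s)\le1+|s-y|\le2(1+s)$. It follows that $f_\varepsilon$ satisfies \eqref{H} with a constant independent of $\varepsilon$. Since $f_\varepsilon$ is smooth and odd, the associated map $\bff_\varepsilon$ is smooth. In case (iii) set $v_0^\varepsilon:=v_0$. Otherwise let $v_0^\varepsilon$ be the mollification of $(1-\varepsilon)v_0$ at the scale $\varepsilon$. In both cases $\max|Dv_0^\varepsilon|<1$.

We consider \eqref{P} with $f_\varepsilon$ and $v_0^\varepsilon$, and we omit the index $\varepsilon$ until Section~\ref{s:lim}. For $m\ge3$ and $0<\gamma<1$, smooth solutions and their Fourier--Galerkin approximations satisfy
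\begin{equation}\label{Hm}
\ddt\|\nabla^mv\|_2^2+c\|\nabla^{m+1}v\|_2^2\le C_m,
\end{equation}
where $C_m$ depends on $m,\gamma,f,h$ and on bounds for $\|S\|_\infty$ and $\|D\|_{C^{0,\gamma}(\Omega)}$.

To see this, differentiate \eqref{mom} $m$ times and test with $\nabla^mv$. The difference $\nabla^mS-A\nabla^mD$ is bounded by a sum of products $C\prod_i|\nabla^{j_i}D|$ with $0<j_i<m$ and $\sum_ij_i=m$. We apply the Gagliardo--Nirenberg inequality $\|\nabla^j\varphi\|_{2m/j}\le C\|\varphi\|_\infty^{1-j/m}\|\nabla^m\varphi\|_2^{j/m}$ to the difference between $D$ and a fine mollification of $D$. This bounds each product in $L^2$ by $\eta\|\nabla^mD\|_2+C_\eta$, for any $\eta>0$. The convective term contributes at most $C\|v\|_\infty\|\nabla^mv\|_2\|\nabla^{m+1}v\|_2$ and is absorbed by interpolation. This proves \eqref{Hm}.

The norm $\|v\|_{3,2}$ controls $\|D\|_{C^{0,1/2}}$ and, while $S$ is bounded, also $\|\partial_tv\|_2$. Hence the Galerkin approximations keep $\max|D|$ away from $1$ on a common time interval, and \eqref{Hm} yields a smooth solution. Let $[0,T_\varepsilon)$ be its maximal interval of existence. By \eqref{Hm}, $T_\varepsilon$ cannot be finite if $\|S\|_\infty$ and a H\"older norm of $D$ stay bounded as $t\to T_\varepsilon$.

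\subsection{First uniform estimates}
From now on, all constants are independent of $\varepsilon$. Since $|D|<1$ and $v$ has zero mean, Korn's inequality gives
\begin{equation}\label{Korn}
\|v(t)\|_{1,4}+\|v(t)\|_{C^{0,1/2}}\le C.
\end{equation}
Put $w:=\partial_tv$. It satisfies $\di w=0$ and
\begin{equation}\label{weq}
\partial_tw+\di(v\otimes w+w\otimes v)-\di(A\,Dw)+\nabla\partial_tp=\partial_th.
\end{equation}
Let $\Phi(s):=\int_0^srf'(r)\dd r$, so that $0\le\Phi(s)\le sf(s)$. Testing \eqref{mom} with $v$ and with $w$, and \eqref{weq} with $w$, we find
\[
\ddt\|v\|_2^2+4\int_\Omega sf(s)\le C,\qquad\|w\|_2^2+4\ddt\int_\Omega\Phi(s)\le C,\qquad\ddt\|w\|_2^2\le3\|w\|_2^2+C.
\]
Let $\tau\in(0,1]$ and $t\in[\tau,T_\varepsilon)$. By the first inequality, $\int_\Omega\Phi(s)\le C/\tau$ at some time in $(t-\tau,t-\tau/2)$. By the second, $\|w\|_2\le C/\tau$ at some time in $(t-\tau/2,t)$. By the third, the same bound holds at time $t$. Consequently,
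\begin{equation}\label{g}
g:=\partial_tv+v\cdot\nabla v-h\qquad\text{satisfies}\qquad\|g(t)\|_2\le C/\tau\quad\text{for }t\in[\tau,T_\varepsilon).
\end{equation}

In case (iii), $S(0)$ is bounded in $W^{1,\infty}$, and $A(S(0))$ is bounded in $C^{0,b}$ by Lemma~\ref{l:K}. Hence $\di S(0)$ is bounded in $C^{0,b}$, and \eqref{mom} gives
\begin{equation}\label{w0}
[w(0)]_\alpha\le C(v_0)\qquad\text{for all }\alpha\le b/4.
\end{equation}
In this case $\|g\|_2$ is therefore bounded on all of $[0,T_\varepsilon)$.

\section{Estimates for the principal stresses}\label{s:stress}

In this section the time is fixed. Thus $f,v,S,p$ are smooth, $v$ and $p$ have zero mean, and
\begin{equation}\label{ell}
\di v=0,\qquad Dv=D=\bff(S),\qquad\di S-\nabla p=g,\qquad\|g\|_2\le M.
\end{equation}
Constants may depend on $a,b,c_0$ and $M$.

\begin{prop}\label{key}
Assume \eqref{ell}. There is a Lipschitz function $u$ on $\Omega$ such that
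\begin{equation}\label{u}
\|u\|_{1,2}+\|u-\log(1+s)\|_\infty\le C.
\end{equation}
Moreover, if $\Lambda:=\max_\Omega(|p|+s)$, then
\begin{equation}\label{tail}
\big|\{|p|+s>\Lambda/2\}\big|\le C\exp(-c\Lambda^{\bar a}).
\end{equation}
\end{prop}

Let $E:=\sum_k\langle\partial_kS,\partial_kD\rangle$. By \eqref{A} and \eqref{ell},
\begin{equation}\label{pt}
|\nabla D|^2\le C\lambda^{-1}E,\qquad|\nabla S|^2\le C\lambda^{1+a}E,\qquad|\nabla p|\le C|\nabla S|+|g|.
\end{equation}
Testing \eqref{ell} with $\Delta v=2\di D$ and with $v$ gives
\begin{equation}\label{E}
\int_\Omega(E+s)\dd x\le C.
\end{equation}

\subsection{The equations in the principal frame}
On $\{s>0\}$ we write $S=sN$ and $D=f(s)N$, where
\[
N=e_1\otimes e_1-e_2\otimes e_2,\qquad e_1=(\cos\theta,\sin\theta),\qquad e_2=(-\sin\theta,\cos\theta).
\]
The angle $\theta$ is defined modulo $\pi$. We put $\varphi_{,k}:=e_k\cdot\nabla\varphi$ and $g_k:=g\cdot e_k$, and we abbreviate $f=f(s)$, $f'=f'(s)$. Since $\mathrm dN=2(e_1\otimes e_2+e_2\otimes e_1)\,\mathrm d\theta$, we have
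\[
E=E_1+E_2,\qquad E_k:=f's_{,k}^2+4sf\theta_{,k}^2,
\]
and
\[
\di(\varphi N)=(\varphi_{,1}+2\varphi\theta_{,2})e_1+(-\varphi_{,2}+2\varphi\theta_{,1})e_2.
\]
For $\sigma_1=s-p$ and $\sigma_2=-s-p$, the balance of forces therefore reads
\begin{equation}\label{LM}
\sigma_{1,1}=g_1-2s\theta_{,2},\qquad\sigma_{2,2}=g_2-2s\theta_{,1},\qquad\text{whence}\quad\sigma_{1,2}=2s_{,2}-2s\theta_{,1}+g_2.
\end{equation}
Let $\omega:=\frac12(\partial_1v_2-\partial_2v_1)$. Then $\di D=\frac12\Delta v=-\omega_{,2}e_1+\omega_{,1}e_2$. Hence $\beta:=\omega-2\theta$, which is defined modulo $2\pi$, satisfies
\begin{equation}\label{beta}
\beta_{,1}=-f's_{,2}-2(1-f)\theta_{,1},\qquad\beta_{,2}=-f's_{,1}-2(1+f)\theta_{,2}.
\end{equation}

We now restrict attention to $\{s>1\}$, where
\begin{equation}\label{small}
|\theta_{,k}|\le Cs^{-1/2}E_k^{1/2},\quad|s_{,k}|\le Cs^{(1+a)/2}E_k^{1/2},\quad f'\le Cs^{-1-a},\quad1-f\le Cs^{-a}.
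\end{equation}
Together with \eqref{LM}, this gives
\begin{equation}\label{grad}
\sigma_{1,1}^2\le C(sE_2+|g|^2),\qquad|\nabla\sigma_1|^2\le C(s^{1+a}E_2+sE+|g|^2).
\end{equation}
By \eqref{LM} and \eqref{beta}, the Jacobian $J_1:=\sigma_{1,1}\beta_{,2}-\sigma_{1,2}\beta_{,1}$ equals
\[
J_1=(2s\theta_{,2}-g_1)\big(f's_{,1}+2(1+f)\theta_{,2}\big)+(2s_{,2}-2s\theta_{,1}+g_2)\big(f's_{,2}+2(1-f)\theta_{,1}\big).
\]
The expansion contains the two terms $4s(1+f)\theta_{,2}^2+2f's_{,2}^2$, whose sum lies between $2E_2$ and $CE_2$. Put
\[
R:=s^{-1}|g|^2+s^{-a}E.
\]
By \eqref{small}, the remaining eight terms obey
\begin{align*}
sf'|\theta_{,2}s_{,1}|+sf'|\theta_{,1}s_{,2}|+(1-f)|s_{,2}\theta_{,1}|+|g_1\theta_{,2}|+f'|g_2s_{,2}|&\le C(RE_2)^{1/2},\\
s(1-f)\theta_{,1}^2+f'|g_1s_{,1}|+(1-f)|g_2\theta_{,1}|&\le CR.
\end{align*}
We conclude that
\begin{equation}\label{J}
J_1\ge E_2-CR,\qquad|J_1|\le C(E+|g|^2)\qquad\text{on }\{s>1\}.
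\end{equation}
The substitution $(v,S,p,g)\mapsto-(v,S,p,g)$ preserves \eqref{ell}, replaces $\sigma_1$ by $-\sigma_2$, and exchanges $E_1$ and $E_2$. Every statement about $\sigma_1$ thus has a counterpart for $\sigma_2$. We denote the corresponding Jacobian by $J_2$.

\subsection{An estimate along level curves}
Let $Z^*$ be the set of all $k\in\R$ such that, for $i=1$ or $i=2$, either $k$ is a critical value of $\sigma_i$ on $\{s>1\}$ or
\[
\int_{\{\sigma_i=k,\ s>1\}}\frac{|J_i|}{|\nabla\sigma_i|}\dd\mathcal H^1\ge2\pi.
\]
Sard's theorem, the coarea formula, \eqref{J} and \eqref{E} give $|Z^*|\le C$. For $l>1$ we define
\[
Z(l):=Z^*\cup\sigma_1(\{s=l\})\cup\sigma_2(\{s=l\}),\qquad Q(l):=\int_{\{s>l\}}R\dd x.
\]
Note that $s^{\bar a}R\le|g|^2+E$ on $\{s>1\}$, so that $Q(l)\le Cl^{-\bar a}$.

\begin{lemma}\label{l:curve}
For every $l>1$,
\[
\int_{\{s>l,\ \sigma_1\notin Z(l)\}}E_2\dd x+\int_{\{s>l,\ \sigma_2\notin Z(l)\}}E_1\dd x\le CQ(l).
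\]
\end{lemma}

\begin{proof}
Let $k\notin Z(l)$. The compact set $\{\sigma_1=k,\ s\ge l\}$ does not meet $\{s=l\}$ and contains no critical point of $\sigma_1$. It is therefore a finite union of smooth closed curves. On each of them, $J_1/|\nabla\sigma_1|$ is the tangential derivative of $\beta$, so its integral belongs to $2\pi\mathbb Z$. Since $k\notin Z^*$, this integral is zero. By the coarea formula, and because $J_1=0$ where $\nabla\sigma_1=0$, the integral of $J_1$ over $\{s>l,\ \sigma_1\notin Z(l)\}$ vanishes. Now use \eqref{J} and the symmetry.
\end{proof}

The next lemma shows that the discarded sets are not too large. It uses Lemma~\ref{l:curve} at one level to control $Z(l)$ at a higher level.

\begin{lemma}\label{l:Z}
There are $l_j\in(4^j,2\cdot4^j)$, $j\ge0$, such that the sets $Z_j:=Z(l_j)$ satisfy $|Z_j|\le C4^j$.
\end{lemma}

\begin{proof}
Set $Z_{-2}=Z_{-1}=\emptyset$. We choose $l_j$ recursively. Let
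\[
F:=\{4^j<s<2\cdot4^j,\ \sigma_1\notin Z_{j-2},\ \sigma_2\notin Z_{j-2}\}.
\]
We have $\int_FE\le C4^{-j\bar a}$, by Lemma~\ref{l:curve} if $j\ge2$ and by \eqref{E} otherwise. The coarea formula and \eqref{pt} yield
\[
\int_{4^j}^{2\cdot4^j}\int_{F\cap\{s=l\}}|\nabla\sigma_1|\dd\mathcal H^1\dd l=\int_F|\nabla\sigma_1||\nabla s|\dd x\le C\int_F(s^{1+a}E+|g|^2)\dd x\le C4^{j(1+a-\bar a)}.
\]
Since $a\le2$, we have $a-\bar a\le1$. So there is a regular value $l_j\in(4^j,2\cdot4^j)$ of $s$ for which the inner integral is at most $C4^j$.

On $\Gamma:=\{s=l_j\}$ we have $\sigma_1=\sigma_2+2l_j$. Hence $\sigma_1(\Gamma\setminus F)\subset Z_{j-2}\cup(Z_{j-2}+2l_j)$, and
\[
|\sigma_2(\Gamma)|=|\sigma_1(\Gamma)|\le2|Z_{j-2}|+\int_{F\cap\Gamma}|\nabla\sigma_1|\dd\mathcal H^1\le2|Z_{j-2}|+C4^j.
\]
Thus $z_j:=4^{-j}|Z_j|$ satisfies $z_j\le\frac14z_{j-2}+C$, and it is bounded.
\end{proof}

\subsection{The logarithm of the stress}
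We now prove \eqref{u}. By Lemma~\ref{l:Z} we can fix an integer $m$ with $1\le m\le C$ and $|Z_{j-m}|\le4^j$ for all $j\ge m$. For $j\ge m$ set
\[
s_j:=\tfrac12\big|[\sigma_2,\sigma_1]\setminus Z_{j-m}\big|,\qquad u_j:=\min\{1,(4^{-j}s_j-1)_+\}.
\]
These are Lipschitz functions on $\Omega$, and $s-\frac12 4^j\le s_j\le s$. Hence $u_j=0$ on $\{s\le4^j\}$ and $u_j=1$ on $\{s\ge4^{j+1}\}$. Almost everywhere in between,
\[
|\nabla u_j|\le4^{-j}\sum_{i=1}^2\mathbf 1_{\{\sigma_i\notin Z_{j-m}\}}|\nabla\sigma_i|.
\]
Since $l_{j-m}<4^j$, Lemma~\ref{l:curve}, \eqref{grad} and its counterpart for $\sigma_2$ give
\[
\int_\Omega|\nabla u_j|^2\dd x\le C4^{j(a-1)}Q(l_{j-m})+C4^{-j}.
\]
As $a-1\le\bar a$, the right-hand side is summable:
\[
\sum_{j\ge m}4^{j\bar a}Q(l_{j-m})\le C\int_{\{s>1\}}s^{\bar a}R\dd x\le C.
\]
Let $u:=\log4\sum_{j\ge m}u_j$, which is a finite sum. Then $|u-\log(1+s)|\le C$. The gradients $\nabla u_j$ live on disjoint sets, so $\|\nabla u\|_2\le C$. The mean of $u$ is bounded by \eqref{E}. This proves \eqref{u}.

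From \eqref{u} and \eqref{Tru}, and then from $\nabla p=\di S-g$, we also obtain
\begin{equation}\label{L2}
\|S\|_2+\|p\|_2\le C.
\end{equation}

\subsection{An anisotropic isoperimetric inequality}
A simple closed curve $\gamma\subset\Omega$ of length less than $1$ lifts to a Jordan curve in $\R^2$ of diameter less than $\frac12$. We denote its interior by $V_\gamma$ and regard it also as a subset of $\Omega$.

\begin{lemma}\label{l:iso}
Let $\gamma$ be such a curve, assumed smooth, with unit normal $n$, and let $l:=\min_\gamma(1+s)$. Then
\[
|V_\gamma|^{1/2}\le C\int_\gamma\big(l^{1/2}|(I+D)n|+l^{-1/2}\big)\dd\mathcal H^1.
\]
\end{lemma}

\begin{proof}
Write $V=V_\gamma$. By \eqref{u}, the function $\varphi:=(\log l-C-u)_+$ belongs to $W^{1,2}_0(V)$ for a suitable $C$, and $\lambda^{-1}\le Cl^{-1}e^\varphi$. Hence \eqref{Tru} gives $\int_V\lambda^{-1}\le C|V|/l$. With \eqref{pt} and \eqref{E} we get $\int_V|\nabla D|\le C(|V|/l)^{1/2}$.

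For $\mu>0$, the field $G:=\mathbf 1_V\big(\mu(I+D)+\mu^{-1}I\big)$ is positive semidefinite, and $\det G\ge2$ in $V$. By \eqref{Serre},
\[
|V|^{1/2}\le C\int_\gamma\big(\mu|(I+D)n|+\mu^{-1}\big)\dd\mathcal H^1+C\mu\,l^{-1/2}|V|^{1/2}.
\]
Take $\mu=c\,l^{1/2}$ with $c$ so small that the last term is absorbed.
\end{proof}

\subsection{The set where the stress is large}
We finally prove \eqref{tail}. We may assume that $\Lambda$ is large. Since $|p|+s=\max\{\sigma_1,-\sigma_2\}$, by symmetry it suffices to estimate $|\{\sigma_1>\Lambda/2\}|$.

Fix a smooth function $\chi$ that is constant near $0$ and satisfies $\chi(s)\ge s$, with equality for $s\ge1$. Then $\sigma:=\chi(s)-p$ is smooth, $\sigma\ge\sigma_1$, and $\sigma=\sigma_1$ on $\{s\ge1\}$. Put $\nu(k):=|\{\sigma>k\}|$. By \eqref{L2},
\begin{equation}\label{cheb}
\nu(k)\le C/\Lambda<\tfrac12\qquad\text{for }k\ge\Lambda/4.
\end{equation}
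By Lemma~\ref{l:Z} there is an integer $j_0$ with $4^{j_0}\simeq\Lambda$ such that $Z:=Z_0\cup\dots\cup Z_{j_0}$ has measure at most $\Lambda/8$. Define
\[
H:=\lambda^{1/2}|(I+D)\nabla\sigma|+\lambda^{-1/2}|\nabla\sigma|.
\]

\emph{Step 1.} We claim that every regular value $k\in[\Lambda/4,\Lambda/2]\setminus Z$ of $\sigma$ satisfies
\begin{equation}\label{step1}
\nu(k)^{1/2}\le C\int_{\{\sigma=k\}}\frac H{|\nabla\sigma|}\dd\mathcal H^1.
\end{equation}
If $\{\sigma=k\}$ has length at least $1$, the integral is at least $c\Lambda^{-1/2}$ and \eqref{cheb} suffices. Otherwise each component $\gamma$ bounds a disc $V_\gamma$, and these discs are nested or disjoint. The complement of their closures is connected, has measure at least $1-\frac1{4\pi}$, and does not meet $\{\sigma=k\}$. By \eqref{cheb}, $\sigma<k$ there. Hence $\nu(k)^{1/2}\le\sum_\gamma|V_\gamma|^{1/2}$.

Since $k\notin Z$, no $\gamma$ meets any of the sets $\{s=l_j\}$ with $j\le j_0$. As also $s\le\Lambda\le C4^{j_0}$, we have $\lambda\simeq\min_\gamma(1+s)$ on each $\gamma$. Now \eqref{step1} follows from Lemma~\ref{l:iso}.

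\emph{Step 2.} On $\{s\le l_0\}$ we have $H^2\le C(E+|g|^2)$. On $\{s>l_0\}$ we have $(I+D)\nabla\sigma=(1+f)\sigma_{1,1}e_1+(1-f)\sigma_{1,2}e_2$. Using \eqref{grad} and $a\le2\bar a$, we find there
\[
H^2\le C\big(s\sigma_{1,1}^2+s^{1-2\bar a}|\nabla\sigma_1|^2\big)\le C\big(s^2E_2+s^{2-2\bar a}E+s|g|^2\big).
\]
Lemma~\ref{l:curve} and \eqref{E} therefore give
\begin{equation}\label{step2}
\int_{\{\sigma\notin Z\}}H^2\dd x\le C\sum_{j\le j_0}4^{2j}Q(l_j)+C\Lambda^{2-\bar a}\le C\Lambda^{2-\bar a}.
\end{equation}

\emph{Step 3.} We may assume $\nu(\Lambda/2)>0$. At regular values, $-\nu'(k)=\int_{\{\sigma=k\}}|\nabla\sigma|^{-1}\dd\mathcal H^1$. So \eqref{step1} and the Cauchy--Schwarz inequality imply
\[
1\le C\Big(\frac{-\nu'(k)}{\nu(k)}\Big)^{1/2}\Big(\int_{\{\sigma=k\}}\frac{H^2}{|\nabla\sigma|}\dd\mathcal H^1\Big)^{1/2}.
\]
We integrate over $[\Lambda/4,\Lambda/2]\setminus Z$, a set of measure at least $\Lambda/8$. The Cauchy--Schwarz inequality, the coarea formula and \eqref{step2} give
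\[
\Lambda^2\le C\Lambda^{2-\bar a}\log\frac{\nu(\Lambda/4)}{\nu(\Lambda/2)}.
\]
Thus $\nu(\Lambda/2)\le\exp(-c\Lambda^{\bar a})$, and Proposition~\ref{key} is proved.

\section{Improved time derivative estimates and boundedness of the stress}\label{s:time}

\subsection{Fractional coercivity of the linearized operator}
If $s\le2\Lambda$, the ellipticity ratio of $A$ over $\Omega$ can be of order $\Lambda^{1+a}$. Thanks to \eqref{u}, we can nevertheless gain a number of derivatives of order $\Lambda^{-\kappa}$.

\begin{lemma}\label{l:frac}
Assume \eqref{ell} and $s\le2\Lambda$, where $\Lambda\ge2$. There is $c_1\in(0,b/4]$, depending only on $a,b,c_0,M$, such that for $\alpha:=c_1\Lambda^{-\kappa}$ and all smooth $X:\Omega\to\M$,
\[
[X]_\alpha^2\le C\Lambda^2(AX,X)_\alpha.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:K}, with a hat denoting evaluation at a second point $\hat x=x+y$. For $Y:=BX$ we have
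\[
\langle AX-\hat A\hat X,X-\hat X\rangle=|Y|^2+|\hat Y|^2-\langle Y,B\hat B^{-1}\hat Y\rangle-\langle\hat Y,\hat BB^{-1}Y\rangle\ge|Y-\hat Y|^2-K|Y||\hat Y|.
\]
Consequently,
\begin{equation}\label{comm}
(AX,X)_\alpha\ge[Y]_\alpha^2-\alpha\mathcal K,\qquad\mathcal K:=\int_{|y|<1}\int_\Omega\frac{K|Y||\hat Y|}{|y|^{2+2\alpha}}\dd x\dd y.
\end{equation}
We claim that for all $\alpha\le b/4$ and $q=2/(1-\alpha)$,
\begin{equation}\label{claim}
\mathcal K\le C\Lambda^\kappa\|Y\|_q^2.
\end{equation}

Let $W:=|\nabla\ell|+\lambda^{a/2}|\nabla D|$. By \eqref{pt}, $W\le C\lambda^{(a-1)/2}E^{1/2}$, so $\|W\|_2\le C\Lambda^\kappa$. Let $U$ be the disc with centre $z$ and radius $2r\le2$. We write
\[
\varphi_r(z):=\Big(\frac1{|U|}\int_U|\varphi|^{5/3}\Big)^{3/5},\qquad\varphi^*:=\sup_{r\le1}\varphi_r.
\]
Let $\bar u$ be the mean of $u$ over $U$. Lemma~\ref{l:K} and \eqref{u} give
\[
K\le Ce^{C|u-\bar u|+C|\hat u-\bar u|}(\zeta_0+\zeta_0^b),\qquad\zeta_0:=|\ell-\hat\ell|+e^{a\bar u/2}|D-\hat D|.
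\]
By \eqref{Tru}, every fixed power of $e^{|u-\bar u|}$ has bounded mean over $U$. Moreover, $|\nabla\ell|+e^{a\bar u/2}|\nabla D|\le Ce^{|u-\bar u|}W$. The Sobolev--Poincar\'e inequality for $W^{1,3/2}\subset L^6$ and H\"older's inequality therefore bound the normalized $L^6(U\times U)$ norm of $\zeta_0$ by $CrW_r(z)$. Hence the normalized $L^4(U\times U)$ norm of $K$ is at most $C\sum_{\vartheta\in\{b,1\}}(rW_r(z))^\vartheta$, and
\[
\frac1{|U|^2}\int_U\int_UK|Y||\hat Y|\dd x\dd\hat x\le C\sum_{\vartheta\in\{b,1\}}\big(rW^*(z)\big)^\vartheta\,Y_r(z)^2.
\]
We split $\mathcal K$ into the regions $r/2\le|y|<r$ with $r=1,\frac12,\frac14,\dots$. In such a region, $x$ and $\hat x$ both lie in $U$ whenever $|z-x|<r$. Integration in $z$ thus gives
\[
\mathcal K\le C\sum_{\vartheta\in\{b,1\}}\int_\Omega(W^*)^\vartheta\sum_rr^{\vartheta-2\alpha}Y_r^2\dd z.
\]

We sum over $r$ by Hedberg's method \cite{He}. Normalize $\|Y\|_q=1$. Then $Y_r\le\min\{Y^*,Cr^{\alpha-1}\}$. Since $\vartheta-2\alpha\ge b/2$, splitting the sum at $r=(Y^*)^{-q/2}$ leaves two geometric series, and
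\[
\sum_rr^{\vartheta-2\alpha}Y_r^2\le C(Y^*)^{q(1-\vartheta/2)}.
\]
By the maximal theorem, $\|W^*\|_2\le C\|W\|_2$ and $\|Y^*\|_q\le C$, uniformly for $q\in[2,3]$. H\"older's inequality now gives \eqref{claim}.

By \eqref{Sob} and \eqref{claim}, we can choose $c_1$ so that $\alpha\mathcal K\le\frac12[Y]_\alpha^2$. Then $[Y]_\alpha^2\le2(AX,X)_\alpha$ by \eqref{comm}. Finally,
\[
X-\hat X=B^{-1}(Y-\hat Y)+B^{-1}(I-B\hat B^{-1})\hat Y,
\]
and the two points can be exchanged. Hence $|X-\hat X|^2\le C|Y-\hat Y|^2+CK^2|Y||\hat Y|$. Since $K\le C\Lambda^{3/2}$ by \eqref{A}, we obtain $[X]_\alpha^2\le C\Lambda^{3/2}[Y]_\alpha^2$.
\end{proof}

\subsection{Improved time derivative estimates}
We return to the smooth solutions of Section~\ref{s:app}. Constants may now depend on $h$ as well.

\begin{lemma}\label{l:w}
Let $\Lambda\ge2$, and suppose that $\|g\|_2\le M$ and $s\le2\Lambda$ on the time interval $[t_*-1/\Lambda,t_*]\subset[0,T_\varepsilon)$. Let $\alpha=c_1\Lambda^{-\kappa}$ and $q=2/(1-\alpha)$. Then, at time $t_*$,
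\[
\|\partial_tv\|_q+\|\nabla^2v\|_q+\|\nabla S\|_q+\|\nabla p\|_q\le C\Lambda^7.
\]
In case {\rm(iii)} the interval may be replaced by its intersection with $[0,\infty)$.
\end{lemma}

\begin{proof}
The form $(\cdot,\cdot)_\alpha$ is translation invariant, so we may integrate by parts in it and the pressure drops out. By \eqref{Korn}, $[v\otimes w]_\alpha\le C[w]_\alpha$. Pairing \eqref{weq} with $w$ gives
\[
\frac12\ddt[w]_\alpha^2+2(A\,Dw,Dw)_\alpha\le C[w]_\alpha\big(1+[\nabla w]_\alpha\big).
\]
On the Fourier side, $[\nabla w]_\alpha\simeq[Dw]_\alpha$ and $[w]_\alpha^2\le C\|w\|_2\|\nabla w\|_2\le C[\nabla w]_\alpha$. By Lemma~\ref{l:frac} and Young's inequality, $\psi:=[w]_\alpha^2$ satisfies
\[
\psi'+c\Lambda^{-2}\psi^2\le C\Lambda^2(1+\psi).
\]
Thus $\psi'\le-\frac c2\Lambda^{-2}\psi^2$ whenever $\psi\ge C\Lambda^4$. It follows that $\psi(t_*)\le C\Lambda^4$, whatever the value of $\psi(t_*-1/\Lambda)$. If the interval is cut off at $t=0$, we use \eqref{w0} instead.

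By \eqref{Korn} and \eqref{E}, $\|v\cdot\nabla v\|_{1,2}\le C$. Hence $[g]_\alpha\le C\Lambda^2$ at time $t_*$. Pairing \eqref{ell} with $\Delta v$ gives
\[
2\sum_k(A\,\partial_kD,\partial_kD)_\alpha=(g,\Delta v)_\alpha\le C\Lambda^2[\nabla D]_\alpha.
\]
By Lemma~\ref{l:frac}, $[\nabla D]_\alpha\le C\Lambda^4$. We conclude using \eqref{Sob}, \eqref{pt} and the pointwise bounds $|\nabla^2v|\le C|\nabla D|$ and $|\nabla S|\le C\Lambda^3|\nabla D|$.
\end{proof}

\subsection{Boundedness of the stress}

\begin{prop}\label{p:bound}
We have $T_\varepsilon=\infty$, and the approximate solutions satisfy \eqref{est} uniformly in $\varepsilon$. In case {\rm(iii)} one may take $\tau=0$.
\end{prop}

\begin{proof}
Let $\tau\in(0,1]$ and $L(t):=\max_\Omega(|p|+s)(t,\cdot)$. By \eqref{g}, $\|g\|_2\le M:=C/\tau$ on $[\tau/2,T_\varepsilon)$. Let $t_0\in[\tau,T_\varepsilon)$ satisfy $L(t_0)\ge4/\tau$.

Given $t_i$, if some $t\in[t_i-1/L(t_i),t_i]$ satisfies $L(t)>2L(t_i)$, call it $t_{i+1}$. All these intervals lie in $[t_0-2/L(t_0),t_0]\subset[\tau/2,t_0]$, where $L$ is bounded. So the process stops at a time $t_*$ such that
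\[
\Lambda:=L(t_*)\ge L(t_0),\qquad L\le2\Lambda\quad\text{on }[t_*-1/\Lambda,t_*].
\]
We apply Lemma~\ref{l:w} and Morrey's inequality. The latter has the exponent $1-2/q=\alpha$ and a constant at most $C/\alpha\le C\Lambda$. Hence, at time $t_*$, the $C^{0,\alpha}$ seminorm of $|p|+s$ is at most $C\Lambda^8$. So $|p|+s>\Lambda/2$ on a disc of radius $(c\Lambda^{-7})^{1/\alpha}$. Comparison with \eqref{tail} gives
\[
\exp(-C\Lambda^\kappa\log\Lambda)\le C\exp(-c\Lambda^{\bar a}).
\]
Since $\kappa<\bar a$, we get $\Lambda\le C(\tau)$. Thus $L\le C(\tau)$ on $[\tau,T_\varepsilon)$.

We use this bound with $\tau/2$ in place of $\tau$, and apply Lemma~\ref{l:w} again with a fixed, sufficiently large $\Lambda\ge2/\tau$. This yields \eqref{est} on $[\tau,T_\varepsilon)$. Choosing $\tau<T_\varepsilon$, we see from the continuation criterion of Section~\ref{s:app} that $T_\varepsilon=\infty$. In case (iii), $M$ can be chosen uniformly on $[0,T_\varepsilon)$, and the same proof works with all intervals intersected with $[0,\infty)$.
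\end{proof}

\section{Limit $\varepsilon\to0_+$}\label{s:lim}

By Proposition~\ref{p:bound} and interpolation, $v^\varepsilon$ and $\nabla v^\varepsilon$ are uniformly H\"older continuous on $[\tau,\infty)\times\Omega$ for each $\tau>0$. Along a subsequence they converge locally uniformly in $(0,\infty)\times\Omega$ to $v$ and $\nabla v$. The stresses $S^\varepsilon$ are uniformly bounded for $t\ge\tau$, and $\bff_\varepsilon\to\bff$ uniformly. Hence $S^\varepsilon$ converges locally uniformly to a function $S$ with $Dv=\bff(S)$. Weak compactness gives \eqref{mom} and \eqref{est}. The energy inequality and Fatou's lemma give $S\in L^1_{loc}([0,\infty);L^1)$.

It remains to check the initial condition. Let $\varphi$ be smooth, with $\di\varphi=0$ and $\max|D\varphi|<1$. By \eqref{sizes},
\[
\langle S^\varepsilon,Dv^\varepsilon-D\varphi\rangle\ge|S^\varepsilon|\big(f_\varepsilon(|S^\varepsilon|)-\max|D\varphi|\big)\ge-C_\varphi.
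\]
Testing the approximate equation with $v^\varepsilon-\varphi$, using \eqref{Korn} and letting $\varepsilon\to0$, we get
\[
\|v(t)-\varphi\|_2^2\le\|v_0-\varphi\|_2^2+C_\varphi t.
\]
Such functions $\varphi$ approximate $v_0$ in $L^2$, so $v(t)\to v_0$ in $L^2$ as $t\to0$. Together with Section~\ref{s:uniq}, this proves (i).

If $f$ is smooth, then $f_\varepsilon=f$, and \eqref{Hm} holds on $[\tau,\infty)$ uniformly in $\varepsilon$. Interpolation with $\|v^\varepsilon\|_2\le C$ gives $\|\nabla^{m+1}v^\varepsilon\|_2\ge c\|\nabla^mv^\varepsilon\|_2^{1+1/m}$. Hence \eqref{Hm} bounds $\|v^\varepsilon\|_{m,2}$ on $[2\tau,\infty)$ for every $m$. The equations then control the pressure and all time derivatives, which proves (ii).

In case (iii), \eqref{est} holds with $\tau=0$ by Proposition~\ref{p:bound}. If $f$ is also smooth, the approximate solution is the solution itself. The proof of Theorem~\ref{main} is complete.

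\section{A remark on the range $a>2$}\label{s:ex}

We do not know whether Theorem~\ref{main} holds for $a>2$. The following example shows that in this range bounded stress cannot be obtained by a purely local argument. It is analogous to the solutions with light segments known for the Born--Infeld equation \cite{BIMM}.

\begin{prop}
For every $a>2$ there is a steady distributional solution of \eqref{mom}--\eqref{model} near the origin of $\R^2$ with analytic velocity and H\"older continuous force, whose stress satisfies $|S|\simeq|x_2|^{-2/a}$.
\end{prop}

\begin{proof}
Let $\phi(x_1)$ and $r(x_1)$ solve
\[
2\phi'=-\phi^2-r,\qquad r'=(a/2-1)\phi r,\qquad\phi(0)=0,\quad r(0)=1.
\]
The field $v:=(x_1+\phi x_2^2,\,-x_2-\frac13\phi'x_2^3)$ is divergence free, and
\[
D_{11}=1+\phi'x_2^2,\qquad D_{12}=\phi x_2-\tfrac16\phi''x_2^3,\qquad|D|^2=1-rx_2^2+O(x_2^4).
\]
For small $x$ with $x_2\neq0$, relation \eqref{model} holds with $S=\lambda D$, where
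\[
\lambda=(1-|D|^a)^{-1/a}=|x_2|^{-2/a}\big(\mu(x_1)+x_2^2F_0\big),\qquad\mu:=(ar/2)^{-1/a}.
\]
Here and below the $F_i$ are analytic. Take $p:=S_{22}$. Since $a>2$, $S$ is integrable and $S_{12}$ is continuous across $\{x_2=0\}$. Hence, in the sense of distributions,
\[
\di S-\nabla p=\big(2\partial_1S_{11}+\partial_2S_{12},\,\partial_1S_{12}\big)=|x_2|^{-2/a}\big(2\mu'+(1-\tfrac2a)\mu\phi+x_2^2F_1,\ x_2F_2\big).
\]
The equation for $r$ says that $2\mu'+(1-\frac2a)\mu\phi=0$. Therefore $h:=v\cdot\nabla v-\di S+\nabla p$ is H\"older continuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMS} L. Beck, M. Bul\'\i\v cek, J. M\'alek, E. S\"uli, \emph{On the existence of integrable solutions to nonlinear elliptic systems and variational problems with linear growth}, Arch. Ration. Mech. Anal. 225 (2017), 717--769.

\bibitem{BMR} J. Blechta, J. M\'alek, K. R. Rajagopal, \emph{On the classification of incompressible fluids and a mathematical analysis of the equations that govern their motion}, SIAM J. Math. Anal. 52 (2020), 1232--1289.

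\bibitem{BG} H. Brezis, T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{BGMS} M. Bul\'\i\v cek, P. Gwiazda, J. M\'alek, A. \'Swierczewska-Gwiazda, \emph{On unsteady flows of implicitly constituted incompressible fluids}, SIAM J. Math. Anal. 44 (2012), 2756--2801.

\bibitem{BHM} M. Bul\'\i\v cek, D. Hru\v ska, J. M\'alek, \emph{On evolutionary problems with a-priori bounded gradients}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2102.13447.

\bibitem{BPSS} M. Bul\'\i\v cek, V. Patel, Y. \c Seng\"ul, E. S\"uli, \emph{Existence of large-data global weak solutions to a model of a strain-limiting viscoelastic body}, Commun. Pure Appl. Anal. 20 (2021), 1931--1960.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born--Infeld model}, Ann. PDE 10 (2024).

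\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Hill} R. Hill, \emph{The Mathematical Theory of Plasticity}, Clarendon Press, Oxford, 1950.

\bibitem{K} P. Kaplick\'y, \emph{Regularity of flows of a non-Newtonian fluid subject to Dirichlet boundary conditions}, Z. Anal. Anwend. 24 (2005), 467--486.

\bibitem{KMS} P. Kaplick\'y, J. M\'alek, J. Star\'a, \emph{Global-in-time H\"older continuity of the velocity gradients for fluids with shear-dependent viscosities}, NoDEA Nonlinear Differential Equations Appl. 9 (2002), 175--195.

\bibitem{NS} J. Ne\v cas, V. \v Sver\'ak, \emph{On regularity of solutions of nonlinear parabolic systems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 1--11.

\bibitem{R} J. F. Rodrigues, \emph{On the mathematical analysis of thick fluids}, J. Math. Sci. 210 (2015), 835--848.

\bibitem{RS} J. F. Rodrigues, L. Santos, \emph{Variational and quasi-variational solutions to thick flows}, arXiv:2601.15206.

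\bibitem{Se} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
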